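\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}

\title{From Zero Modes to Instantons:\\ An Exact One-Loop Potential in the Self-Dual Yang-Mills Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I compute the one-loop effective action of $SU(N)$ Yang-Mills theory to all orders in the amplitude of a zero mode of the constant self-dual background. The calculation follows an exact family of solutions from the constant field, $q=0$, to a pointlike instanton, $q=1$. For $SU(2)$ the potential is $\ln(1+q)+\frac13\ln(1-q)$. For general $N$ and any color direction it is a sum of logarithms, trilogarithms and logarithms of MacMahon functions. An independent calculation gives the mass of every zero mode, for any gauge group. In pure $SU(N)$ theory the squared masses are positive for all color directions if and only if $N\le5$. The zero modes are physical, and their measure gives the one-loop $\beta$-function with no additional ghost.
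\end{abstract}

\section{Introduction}\label{intro}

A semiclassical expansion replaces the path integral near a classical solution by a Gaussian integral. If the solution belongs to a continuous family $\mathcal M$ of equal action, the directions along $\mathcal M$ are zero modes and must be kept as collective coordinates \cite{tHooft}. The one-loop weight is then
\begin{equation}\label{measure}
dZ=\Big(\frac{\mu^2}{2\pi g^2}\Big)^{n_0/2}e^{-S-\Gamma}\,d\mathrm{vol}_{\mathcal M},
\end{equation}
where $n_0=\dim\mathcal M$ and $e^{-\Gamma}$ is the product of the determinants of the other modes. Since $S$ is constant on $\mathcal M$, the function $\Gamma$ is the leading potential for the zero modes.

Constant Yang-Mills backgrounds were proposed as vacua by Savvidy \cite{Savvidy77}, and Nielsen and Olesen found their unstable mode \cite{NO}. Leutwyler showed that the self-dual background has no unstable mode but infinitely many zero modes, the chromons \cite{Leutwyler}. Minkowski found a self-dual deformation of finite amplitude \cite{Minkowski}. For $SU(2)$, Leutwyler computed $\Gamma$ to second order in the chromon amplitude and obtained the squared mass $g^2B/24\pi^2$ (see also \cite{NV}). He left larger amplitudes open. Finjord studied the effect of quarks on this stability problem \cite{Finjord}. Later work uses Leutwyler's mass in a model of finite domains \cite{NV}, or integrates the chromons with the classical quartic vertex \cite{Savvidy22}. Most recently, Grable \cite{Grable} interpreted them as gauge modes and removed them with a bosonic ghost. This gives a closed-form effective action that depends on the constant field alone.

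Here I keep the chromons and obtain two results.
\begin{enumerate}
\item The potential $\Gamma$ is found in closed form along the whole nonlinear chromon family, for every $N$, every color direction and every root. This is Eq.~\eqref{main}.
\item The quadratic term of $\Gamma$ is found on the full space of zero modes, for every compact gauge group and representation. This is Eq.~\eqref{hess}.
\end{enumerate}
The two derivations are independent. They agree where they overlap, and both reduce to Leutwyler's mass for $SU(2)$. Exact determinants are known for instantons of finite action \cite{tHooft,CGOT,BLJ}, whereas the fields considered here have infinite action. I use the partial-wave method of \cite{tHooft,DHLM} and the short-distance subtraction of \cite{BC,CGOT}. The new step is a factorization that solves all the coupled radial equations at once.

\section{The Background Field and Its Deformation}\label{setup}

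I use Hermitian fields, with
\begin{equation}
\Pi_\mu=-i\partial_\mu+A_\mu,\qquad F_{\mu\nu}=i[\Pi_\mu,\Pi_\nu],\qquad S=\frac1{2g^2}\int \tr F_{\mu\nu}F_{\mu\nu}.
\end{equation}
The constant background is $F_{12}=F_{34}=\bB=\mathrm{diag}(B_1,\dots,B_N)$, with $\tr\bB=0$ and the other independent components zero.

Let $u=x^2$, and let $\eta^a_{\mu\nu}$ be the self-dual 't~Hooft symbols, with $\eta^3_{12}=\eta^3_{34}=1$. Consider
\begin{equation}\label{ansatz}
A_\nu=2\eta^a_{\mu\nu}x_\mu N_a(u),\qquad \cA_a\equiv uN_a .
\end{equation}
The one-forms $\vartheta_a=2\eta^a_{\mu\nu}x_\mu dx_\nu/u$ obey $d\vartheta_3=\vartheta_1\wedge\vartheta_2$ and its cyclic permutations. The two-forms $d(u\vartheta_a)$ span the self-dual forms. Since $A=\cA_a\vartheta_a$, self-duality reduces to Nahm's equations \cite{Nahm,Kronheimer},
\begin{equation}\label{nahm}
N_1'=i[N_2,N_3]\quad\text{and cyclic permutations}.
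\end{equation}
The constant field is $N_1=N_2=0$, $N_3=\bB/4$.

Choose two colors with $B\equiv B_i-B_j>0$, and let $T_a=\sigma_a/2$ act on the $(i,j)$ block. In units where $B=4$, Eq.~\eqref{nahm} is solved by
\begin{equation}\label{family}
N_1=hT_1,\quad N_2=hT_2,\quad N_3=\tfrac14\bB+(c-1)T_3,\qquad
h=\frac1{\sinh(u+\rho^2)},\quad c=\coth(u+\rho^2).
\end{equation}
This is the classical solution of \cite{Minkowski}, embedded in $SU(N)$. I label it by
\begin{equation}
q=e^{-B\rho^2/2}\in[0,1).
\end{equation}
At $q=0$ it is the constant field. As $q\to1$ its core becomes an instanton of size $\rho$, with $\cA_a\simeq uT_a/(u+\rho^2)$. For every $q$ it approaches the constant field exponentially in $u$. The action is a boundary term for self-dual fields, so it does not change along the family.

Any representation splits under $T_a$ into multiplets on which $N_3=cT_3+b$, with $b$ a number. Singlets do not depend on $q$. The fundamental representation contains one doublet. The complexified adjoint contains one triplet with $b=0$, and two doublets with shifts $\pm b_k$ for each $k\neq i,j$. The shifts are
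\begin{equation}\label{shifts}
b_{\rm f}=\frac{B_i+B_j}{2B},\qquad b_k=\frac{B_i+B_j-2B_k}{2B}.
\end{equation}

\section{Gauge Fixing and the Zero Modes}\label{gauge}

In background Feynman gauge the ghost operator is $\Delta=\Pi^2$, and the gluon operator is
\begin{equation}
(\Delta_1\delta A)_\nu=\Delta\,\delta A_\nu+2i[F_{\mu\nu},\delta A_\mu].
\end{equation}
Define $\epsilon^{1}=(1,-i,0,0)/\sqrt2$, $\epsilon^{2}=(0,0,1,-i)/\sqrt2$ and $d_r=\epsilon^r\cdot\Pi$. In the constant background, on a component with $\bB$-eigenvalue $\lambda$,
\begin{equation}
[d_r,d_s^\dagger]=\lambda\delta_{rs},\qquad \Delta=2d_1^\dagger d_1+2d_2^\dagger d_2+2\lambda .
\end{equation}
Let $E$ be a root vector with $[\bB,E]=BE$ and $B>0$. For $SU(N)$, $E$ is the matrix unit $e_{ij}$. The spin term in $\Delta_1$ equals $-2B$ on the polarizations $\epsilon^r$. The zero modes are therefore \cite{Leutwyler}
\begin{equation}\label{zero}
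\delta A_\mu=w_\mu E+\bar w_\mu E^\dagger,\qquad w_\mu=\epsilon^1_\mu\phi_1+\epsilon^2_\mu\phi_2,\qquad d_r\phi_s=0 .
\end{equation}

These modes are not gauge transformations. The component $F_{13}$ vanishes in the background, so no gauge transformation can change it, whatever its behavior at infinity. The modes \eqref{zero} do change it. The $E$ component of the change is
\begin{equation}
\delta F_{13}=\tfrac i2\big(d_1^\dagger\phi_2-d_2^\dagger\phi_1\big),\qquad \|\delta F_{13}\|^2=\tfrac14B\|w\|^2\neq0 .
\end{equation}
Thus the extra gauge fixing of \cite{Grable} removes physical configurations, and the correct treatment is \eqref{measure}. The metric on $\mathcal M$ is $ds^2=2\int\tr\delta A_\mu\delta A_\mu$, evaluated on variations with $[\Pi_\mu,\delta A_\mu]=0$.

The family \eqref{family} leaves the constant field along a mode of the form \eqref{zero}, with
\begin{equation}\label{tangent}
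w_\nu=2\sqrt q\,e^{-u}(\eta^1-i\eta^2)_{\mu\nu}x_\mu,\qquad \frac{B\|w\|^2}{16\pi^2}=\frac q2 .
\end{equation}
So $\sqrt q$ is the chromon amplitude. Variations along the family satisfy the gauge condition, because $[N_a,\delta N_a]=0$. Using $2h^2c^2+h^4=\frac12(h^2)''$, their norm is
\begin{equation}\label{metric}
ds^2=\frac{8\pi^2}{B}\frac{dq^2}{q(1-q)} .
\end{equation}

On any self-dual background there is a Weyl operator $\mathcal D$ with $\mathcal D^\dagger\mathcal D=\Delta\otimes1_2$, and $\Delta_1$ consists of two copies of $\mathcal D\mathcal D^\dagger$ \cite{tHooft,DD}. By cyclicity, the heat traces of $\mathcal D^\dagger\mathcal D$ and $\mathcal D\mathcal D^\dagger$ have equal variations. With $N_f$ massless fundamental quarks, and the usual constant factor for each quark zero mode removed, this gives
\begin{equation}\label{Gamma}
\Gamma=W_{\rm adj}-2N_fW_{\rm f},\qquad W_R=\ln\det{}_R\,\Delta .
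\end{equation}
Differences of $W_R$ between self-dual fields are defined by the proper-time formula
\begin{equation}\label{defW}
\delta W_R=\int_0^\infty dt\,\Tr\big(\delta\Delta\,e^{-t\Delta}\big).
\end{equation}
This needs no counterterm, since the classical action is stationary. It agrees with zeta-function regularization.

\section{The One-Loop Spectrum of the Zero Modes}\label{spectrum}

The heat kernel of the constant field has vanishing covariant derivative at coincident points. The first variation of $\Tr e^{-t\Delta}$ therefore vanishes for every perturbation. It follows that the second-order correction to $A$ required by self-duality does not affect the quadratic term of $W_R$, and I may use \eqref{zero} as it stands. Invariance under the Cartan subgroup forbids mixing between different roots.

Consider one transition produced by $E$, from $\bB$-eigenvalue $\lambda_1$ to $\lambda_2=\lambda_1+B$, with unit matrix element. The first-order vertex is $V_1=2(\phi_1d_1+\phi_2d_2)$. The second-order vertex is $|w|^2$ on each of the two components. Write $K_r(s)=e^{-s\Delta}$ on the component $\lambda_r$. The quadratic term of the heat trace is
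\begin{equation}\label{theta}
\Theta(t)=-\frac{t\|w\|^2}{16\pi^2}\sum_{r=1,2}\frac{\lambda_r^2}{\sinh^2\lambda_rt}
+t\int_0^tds_1\Tr\big[V_1^\dagger K_2(s_2)V_1K_1(s_1)\big],\qquad s_1+s_2=t .
\end{equation}

In each of the planes $(12)$ and $(34)$ the heat kernel is the straight-line parallel transporter times
\begin{equation}
k_\lambda(s,z)=\frac{\lambda}{4\pi\sinh\lambda s}\exp\Big(-\frac{\lambda z^2}4\coth\lambda s\Big),
\end{equation}
where $z$ is the separation. The two transporters in \eqref{theta} combine into one of charge $B$. Between lowest Landau level states, the covariant translation $e^{iz\cdot\Pi}$ reduces to the number $e^{-Bz^2/4}$. Each plane thus contributes the overlap
\begin{equation}
\mathcal O=\int d^2z\,k_{\lambda_1}(s_1,z)k_{\lambda_2}(s_2,z)e^{-Bz^2/4}
=\frac{e^{\lambda_1s_1-\lambda_2s_2}}{4\pi(p_1+p_2)},
\end{equation}
where
\begin{equation}
p_1=\frac{e^{2\lambda_1s_1}-1}{2\lambda_1},\qquad p_2=\frac{1-e^{-2\lambda_2s_2}}{2\lambda_2}.
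\end{equation}
The commutation relations give $d_1K_1d_1^\dagger=e^{-2\lambda_1s_1}d_1d_1^\dagger K_1$. In the $(12)$ plane this acts as $\frac12e^{-2\lambda_1s_1}(\lambda_1-\partial_{s_1})$. The $d_2$ term is the same with the planes exchanged, and the mixed terms are odd in $z$ and drop out. Hence
\begin{equation}
\Tr\big[V_1^\dagger K_2V_1K_1\big]=2\|w\|^2e^{-2\lambda_1s_1}\mathcal O\,(\lambda_1-\partial_{s_1})\mathcal O
=\frac{\|w\|^2}{8\pi^2}\frac{p_1'p_2'}{(p_1+p_2)^3}.
\end{equation}

The quadratic term of $W$ is the limit of $-\int_{t_0}^\infty\Theta\,dt/t$ as $t_0\to0$. Put $p_1=\sigma(1-v)$ and $p_2=\sigma v$, so that $dp_1dp_2/(p_1+p_2)^3=dv\,d\sigma/\sigma^2$. With $(a)_+=\max(a,0)$, the lower and upper limits of $\sigma$ are given by
\begin{equation}
\frac1{\sigma_{\min}}=\frac1{t_0}+\lambda_2v^2-\lambda_1(1-v)^2+O(t_0),\qquad
\frac1{\sigma_{\max}}=2\max\{(\lambda_2)_+v,\ (-\lambda_1)_+(1-v)\}.
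\end{equation}
Also $\int_{t_0}^\infty\lambda^2dt/\sinh^2\lambda t=1/t_0-|\lambda|+O(t_0)$. The poles in $t_0$ cancel, and what remains is $\|w\|^2/16\pi^2$ times
\begin{equation}
-|\lambda_1|-|\lambda_2|-\frac{2B}3+2\int_0^1\frac{dv}{\sigma_{\max}}=\frac B3-\frac2B(-\lambda_1\lambda_2)_+ .
\end{equation}
Summing over transitions, with $\tr_\lambda$ the trace over the $\lambda$-eigenspace of $\bB$ in $R$, gives
\begin{equation}\label{hess}
\boxed{\,W_R^{(2)}=\frac{\|w\|^2}{16\pi^2}\sum_\lambda\tr_\lambda(E^\dagger E)\Big[\frac B3-\frac2B\big(-\lambda(\lambda+B)\big)_+\Big].}
\end{equation}
Nothing in this derivation depends on the choice of group.

For $SU(N)$, $\tr E^\dagger E$ equals $2N$ in the adjoint and $1$ in the fundamental. In the adjoint, the second term receives two equal contributions from each eigenvalue $B_k$ lying between $B_j$ and $B_i$. An eigenvalue $m^2$ of $\Delta_1$ would add $2m^2\|w\|^2/g^2$ to the action, so the zero modes acquire the squared masses
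\begin{equation}\label{mass}
m_{ij}^2=\frac{g^2B}{48\pi^2}\bigg[N-6\sum_{B_j<B_k<B_i}\frac{(B_i-B_k)(B_k-B_j)}{B^2}-N_f+6N_f\frac{(-B_iB_j)_+}{B^2}\bigg].
\end{equation}
For $N=2$ and $N_f=0$ this is Leutwyler's value $g^2B/24\pi^2$.

For larger groups the sign is not fixed. The sum in \eqref{mass} has at most $N-2$ terms, each at most $1/4$. For $N_f=0$ the bracket is therefore at least $(6-N)/2$, with equality for the highest root of $\bB\propto\mathrm{diag}(1,0,\dots,0,-1)$. Thus all chromon masses squared are positive for all $\bB$ exactly when $N\le5$. For $N\ge7$ an open set of color directions has tachyonic chromons. For $N_f>N$, any two distinct eigenvalues of $\bB$ with the same sign also give a tachyon.

\section{Partial-Wave Determinants}\label{partial}

I now turn to finite $q$, in units $B=4$. Take a multiplet of isospin $I$, either a doublet with any $b$ or a triplet with $b=0$. Let $L_a=-\frac i2\eta^a_{\mu\nu}x_\mu\partial_\nu$. Functions on $S^3$ contain $n=2l+1$ copies of the spin-$l$ representation of $L_a$, for $n=1,2,\dots$. On each copy
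\begin{equation}\label{H}
\Delta(\chi/u)=4H\chi,\qquad H=-\partial_u^2+V,\qquad V=X_aX_a\ge0,\qquad X_a=\frac{L_a}u+N_a .
\end{equation}
The operator $H$ conserves $m=L_3+T_3$. The sector $m$ has one basis vector for each eigenvalue $\tau$ of $T_3$ with $|m-\tau|\le l$.

\paragraph{Reduction to boundary values.}
The kernel of $\Delta^{-1}$ is bounded by the free one, by the diamagnetic inequality. So $H^{-1}$ is built from solutions that are regular at $u=0$ and solutions that are bounded at infinity. In a given sector, collect these in square matrices $\Psi_{\rm reg}$ and $\Psi$. Both are invertible for $u>0$, because $V\geq0$ makes $|\chi|^2$ convex for any solution $\chi$. Set $M=-\Psi'\Psi^{-1}$ and $M_{\rm reg}=\Psi_{\rm reg}'\Psi_{\rm reg}^{-1}$. The diagonal of the Green function is $\cG=(M+M_{\rm reg})^{-1}$, and $0\le\cG\le u$.

The Riccati equations $M'=M^2-V$ and $M_{\rm reg}'=V-M_{\rm reg}^2$ give $\cG'=1-M\cG-\cG M$. Therefore
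\begin{equation}
\big(\tr\delta M\,\cG\big)'=\tr\delta M-\tr\delta V\,\cG .
\end{equation}
The solutions constructed below have two properties. First, $u^l\Psi$ is smooth and invertible at $u=0$. Second, $\Psi\Psi_{q=0}^{-1}-1$ and its derivatives decay exponentially at infinity. The boundary terms $\tr\delta M\,\cG$ then vanish. Since $\tr M=-(\ln\det\Psi)'$, I obtain the Gel'fand-Yaglom relation
\begin{equation}\label{GY}
\Tr_l\big(\delta H\,H^{-1}\big)=\delta\ln D_n,\qquad D_n(q)=\prod_m\lim_{u\to0}\frac{\det\Psi}{\det\Psi_{q=0}} .
\end{equation}

\paragraph{Factorization.}
The matrices $X_a$ also satisfy \eqref{nahm}. With $X_\pm=X_1\pm iX_2$ this reads
\begin{equation}
X_\pm'=\mp[X_3,X_\pm],\qquad X_3'=-\tfrac12[X_+,X_-].
\end{equation}
Introduce the Lax operators \cite{Nahm} $P=\partial_u+X_3-X_-$ and $Q=\partial_u-X_3-X_+$. Then
\begin{equation}\label{fact}
H=-(\partial_u-X_3)P-X_-Q=-(\partial_u+X_3)Q-X_+P .
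\end{equation}

All dependence on $q$ can be removed from $P$ and $Q$ by one matrix,
\begin{equation}
Y(u)=e^{-\gamma T_1},\qquad \cosh\gamma=c,\qquad\sinh\gamma=h,\qquad \tanh\frac\gamma2=\sqrt q\,e^{-u}.
\end{equation}
Indeed, $Y'=hT_1Y$ and $(cT_3+ihT_2)Y=YT_3$. For $\psi=\varphi(u)\otimes Y|\tau\rangle$ and $\beta=\tau+b$, it follows that
\begin{equation}\label{PQ}
\begin{split}
P\psi&=\Big(\partial_u+\frac{L_3-L_-}u+\beta\Big)\varphi\otimes Y|\tau\rangle,\\
Q\psi&=\Big(\partial_u-\frac{L_3+L_+}u-\beta\Big)\varphi\otimes Y|\tau\rangle .
\end{split}
\end{equation}

Use the orbital basis $v_j=L_-^j|l\rangle/j!$, for $j=0,\dots,2l$, and choose
\begin{equation}
\varphi=u^{-l}\sum_j(-1)^jf_jv_j,\qquad f_j=\int_{|\beta|u}^\infty\omega_j(s)\,ds,\qquad
\omega_j(s)=\frac{e^{-s}(s-\beta u)^{2l-j}(s+\beta u)^j}{(2l)!}.
\end{equation}
Each $f_j$ is $e^{-|\beta|u}$ times a polynomial with nonnegative coefficients, and $f_j(0)=1$. Up to the factor $(-1)^ju^{-l}$, the $v_j$ components of the two lines of \eqref{PQ} are
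\begin{equation}\label{resid}
\begin{split}
f_j'+\beta f_j-\frac ju(f_j-f_{j-1})&=(\beta-|\beta|)\,\omega_j(|\beta|u),\\
f_j'-\beta f_j+\frac{2l-j}u(f_{j+1}-f_j)&=-(\beta+|\beta|)\,\omega_j(|\beta|u).
\end{split}
\end{equation}
These equalities hold because the integrands on the left combine into $-\beta\,\partial_s\omega_j$ and $+\beta\,\partial_s\omega_j$, respectively.

There are three cases.
\begin{itemize}
\item If $\beta=0$, both right-hand sides vanish, so $H\psi=0$.
\item If $\beta>0$, then $P\psi=0$ and $Q\psi\propto v_{2l}\otimes Y|\tau\rangle$. By \eqref{fact}, $H\psi\propto v_{2l}\otimes T_-Y|\tau\rangle$. This has no component in the sectors $m\ge-l+I$.
\item If $\beta<0$, the same argument gives $H\psi\propto v_0\otimes T_+Y|\tau\rangle$. This has no component in the sectors $m\le l-I$.
\end{itemize}
For the triplet, and for a doublet with $|b|\le\frac12$, positive $\beta$ occurs only for $\tau=I$ and negative $\beta$ only for $\tau=-I$. Projecting $\psi$ on the sector $m$ then gives one bounded solution for every $\tau$ with $|m-\tau|\le l$, which is a complete set.

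The entries of $\Psi$ are $(-1)^ju^{-l}f_jY_{\tau'\tau}$, where $j=l-m+\tau'$ and $f_j$ is evaluated at $\beta=\tau+b$. Since $Y-1$ decays exponentially, $\Psi$ has the required behavior at infinity. Since $f_j(0)=1$, \emph{the factor of the sector $m$ in \eqref{GY} is the principal minor of $Y(0)$ on the indices $|m-\tau|\le l$.}

\paragraph{Evaluation.}
Note that $\det Y=1$ and $\cosh^2(\gamma(0)/2)=1/(1-q)$. For a doublet, the two extreme sectors each give $(1-q)^{-1/2}$, and all others give $1$.

For the triplet, the sectors $m=\pm(l+1)$ each give $(1-q)^{-1}$. When $l\ge\frac12$, the sectors $m=\pm l$ are $2\times2$ minors. Each equals the complementary entry of $Y^{-1}$, which is again $(1-q)^{-1}$. The remaining sectors give $1$. When $l=0$, the sector $m=0$ gives $\cosh\gamma(0)=(1+q)/(1-q)$.

For a doublet with $b>\frac12$, the construction misses only the one-dimensional sector $m=-l-\frac12$. There $X_-=0$ and $H=(\partial_u+X_3)(-\partial_u+X_3)$, with $X_3=b-l/u-c/2$. Reduction of order gives the bounded solution
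\begin{equation}
\Psi=\frac{u^{-l}e^{(b-1/2)u}}{\sqrt{1-qe^{-2u}}}\int_u^\infty ds\,s^{2l}e^{-(2b-1)s}\big(1-qe^{-2s}\big).
\end{equation}
Its factor in \eqref{GY} is $(1-q)^{-1/2}(1-q\xi^n)$, where
\begin{equation}\label{xi}
\xi=\frac{(2|b|-1)_+}{2|b|+1}.
\end{equation}
A rotation by $\pi$ about the $1$-axis, acting on both $L_a$ and $T_a$, covers $b<-\frac12$. Altogether,
\begin{equation}\label{Dn}
D_n^{\rm doublet}=\frac{1-q\xi^n}{1-q},\qquad D_n^{\rm triplet}=\frac{1-q^2\delta_{n1}}{(1-q)^4}.
\end{equation}
In both cases $D_n$ tends to $D_\infty=(1-q)^{-2\kappa}$, where $\kappa=\tr T_3^2$ is $\frac12$ or $2$.

\section{Partition Function Calculation}\label{partition}

The sum $\sum_nn\ln D_n$ diverges, and a cutoff on $n$ is not gauge invariant. It must be matched to the definition \eqref{defW}.

\paragraph{Matching the regulators.}
Let $\Phi(x,y)$ be the straight-line parallel transporter, and write
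\begin{equation}\label{split}
\Delta^{-1}(x,y)=\frac{\Phi(x,y)}{4\pi^2|x-y|^2}+G_{\rm reg}(x,y).
\end{equation}
The short-time expansion of the heat kernel is $(4\pi t)^{-2}e^{-|x-y|^2/4t}(\Phi+ta_1+\dots)$. The coefficient $a_1$ vanishes at $x=y$, and its first derivative there is proportional to $[\Pi_\nu,F_{\nu\mu}]=0$ \cite{BV}. So $G_{\rm reg}$ is continuously differentiable near the diagonal. Also $\Pi_\mu\Phi=0$ at $x=y$. Equation \eqref{defW} therefore becomes \cite{BC,CGOT}
\begin{equation}\label{reg}
\delta W=\int d^4x\,\tr\big(\delta\Delta\,G_{\rm reg}\big)(x,x),\qquad \delta\Delta=\frac8u\,\delta\cA_a(L_a+\cA_a).
\end{equation}

Insert $e^{-4\varepsilon L^2}=e^{-\varepsilon(n^2-1)}$ into $\Tr(\delta\Delta\,\Delta^{-1})$. This is the heat kernel of $S^3$. It averages over the angle $\theta$ between $x$ and $y$ at fixed $u$, with a positive normalized weight that concentrates at $\theta=0$. As $\varepsilon\to0$, the term $G_{\rm reg}$ gives \eqref{reg}. The $u$ integral causes no difficulty, since $\delta\cA_a$ decays exponentially. It remains to average the first term of \eqref{split}.

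Let $x$ lie at angle $\theta$ from $y$ along the great circle generated by $\nu_aL_a$, with $\nu$ a unit vector. At angle $\theta'$ along the chord from $y$ to $x$, the value of $\ln u$ is lower by $\theta'(\theta-\theta')+O(\theta^4)$. With a dot denoting $u\partial_u$, this gives
\begin{equation}
\Phi=e^{-2i\theta\,\nu\cdot\cA}+\frac i3\theta^3\,\nu\cdot\dot\cA+O(\theta^4).
\end{equation}
The first term of \eqref{split} is $Z\Phi/4\pi^2u$, where $Z=1/(4\sin^2\frac\theta2)$.

Let $\langle\cdot\rangle$ denote the average over $\nu$ at fixed $\theta$. The divergence theorem on $S^3$ gives
\begin{equation}
2\langle L_af\rangle=-\frac i{\sin^2\theta}\,\partial_\theta\big(\sin^2\theta\,\langle\nu_af\rangle\big).
\end{equation}
Put $\cA^2=\cA_a\cA_a$ and $\mathcal C_a=\cA_a\cA^2+\cA_{a'}\cA_a\cA_{a'}+\cA^2\cA_a$. Then $\langle\nu_a(\nu\cdot\cA)^3\rangle=\mathcal C_a/15$, and
\begin{equation}
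\sin^2\theta\,\langle\nu_aZ\Phi\rangle=i\Big[-\tfrac23\theta\cA_a+\theta^3\big(\tfrac16\cA_a+\tfrac19\dot\cA_a+\tfrac4{45}\mathcal C_a\big)+O(\theta^4)\Big].
\end{equation}
Using $1/\sin^2\theta=Z+\frac14+O(\theta^2)$, I find, up to $O(\theta)$,
\begin{equation}
\langle Z\Phi\rangle=Z-\tfrac23\cA^2,\qquad
2\langle L_aZ\Phi\rangle=-\tfrac23Z\cA_a+\tfrac13(\cA_a+\dot\cA_a)+\tfrac4{15}\mathcal C_a .
\end{equation}
Self-duality gives $\dot\cA_1=\cA_1+i[\cA_2,\cA_3]$ and its cyclic permutations. The result is then a total variation,
\begin{equation}
2\tr\delta\cA_a\big\langle(L_a+\cA_a)Z\Phi\big\rangle=\tfrac23Z\,\delta\tr\cA^2+\delta\cK+O(\theta),
\end{equation}
with
\begin{equation}\label{K}
\cK=\tr\Big(\tfrac13\cA^2+\tfrac i3\cA_1[\cA_2,\cA_3]-\tfrac2{15}(\cA^2)^2+\tfrac1{30}\sum_{a,a'}[\cA_a,\cA_{a'}]^2\Big).
\end{equation}

The heat-kernel average of $Z$ is $\sum_nne^{-\varepsilon(n^2-1)}$, because $\int_0^\pi\sin n\theta\cot\frac\theta2\,d\theta=\pi$. With $d^4x=\pi^2u\,du$ and \eqref{GY}, I arrive at
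\begin{equation}\label{match}
\sum_nne^{-\varepsilon(n^2-1)}\Big[\delta\ln D_n-\frac23\int_0^\infty\frac{du}u\,\delta\tr\cA^2\Big]
=\delta W+\int_0^\infty\frac{du}u\,\delta\cK+o(1).
\end{equation}

\paragraph{The local integrals.}
Let $\Li_s(q)=\sum_{k\ge1}q^k/k^s$, so that $\Li_1=-\ln(1-q)$. Expanding $h^2=4\sum_kkq^ke^{-2ku}$ and integrating by parts over $0<u<\infty$ gives
\begin{equation}
\int uh^2=\int u^2h^2c=\Li_1,\qquad \int u^3(2h^2+3h^4)=3\Li_1,\qquad\int u^3h^2=\tfrac32\Li_3 .
\end{equation}
The $q$-dependent part of $\tr\cA^2$ is $3\kappa u^2h^2$. The subtraction in \eqref{match} is therefore $2\kappa\,\delta\Li_1=\delta\ln D_\infty$, exactly what is needed for the sum to converge. Letting $\varepsilon\to0$ and integrating from $q=0$ gives
\begin{equation}\label{Wformula}
W(q)-W(0)=\sum_{n\ge1}n\ln\frac{D_n}{D_\infty}-\int_0^\infty\frac{du}u\,(\cK_q-\cK_0).
\end{equation}

The first, second and fourth terms of \eqref{K} contribute
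\begin{equation}
\kappa u^2h^2-\tfrac13\kappa u^3h^2c-\tfrac1{15}\kappa u^4(2h^2+3h^4)
\end{equation}
to $\cK_q-\cK_0$, and this integrates to $\frac7{15}\kappa\Li_1$. The $q$-dependent part of $\tr(\cA^2)^2$ is
\begin{equation}
u^4\big[\tfrac38(2h^2+3h^4)+5b^2h^2\big]\quad\text{(doublet)},\qquad 4u^4(2h^2+3h^4)\quad\text{(triplet)}.
\end{equation}
The integral in \eqref{Wformula} is thus $\frac1{12}\Li_1-b^2\Li_3$ for the doublet and $-\frac23\Li_1$ for the triplet. With \eqref{Dn}, the determinants relative to $q=0$ are
\begin{align}
W_{1/2}(q;b)&=\frac1{12}\ln(1-q)+b^2\Li_3(q)+\sum_{n\ge1}n\ln(1-q\xi^n),\label{Wd}\\
W_1(q)&=\ln(1+q)+\frac13\ln(1-q).\label{Wt}
\end{align}
The sum in \eqref{Wd} is minus the logarithm of the MacMahon function $\prod_n(1-q\xi^n)^{-n}$. It vanishes for $|b|\le\frac12$.

\paragraph{The effective action.}
Adding the multiplets of Section \ref{setup} gives the main result. In pure $SU(N)$ theory,
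\begin{equation}\label{main}
\boxed{\;\Gamma(q)-\Gamma(0)=\ln(1+q)+\frac N6\ln(1-q)+2\sum_{k\ne i,j}\Big[b_k^2\Li_3(q)+\sum_{n\ge1}n\ln(1-q\xi_k^n)\Big],}
\end{equation}
with $b_k$ from \eqref{shifts} and $\xi_k$ from \eqref{xi}. Quarks add $-2N_fW_{1/2}(q;b_{\rm f})$.

Two checks are available. First, $\sum_nn\xi^n=(b^2-\frac14)_+$, so
\begin{equation}
W_{1/2}=\Big[\tfrac16-\big(\tfrac14-b^2\big)_+\Big]q+O(q^2),\qquad W_1=\tfrac23q+O(q^2).
\end{equation}
This is exactly \eqref{hess} evaluated on \eqref{tangent}, for every $b$ and including the kink at $|b|=\frac12$. Second, as $\rho\to0$ we have $W_{1/2}\sim\frac16\ln\rho$ and $W_1\sim\frac23\ln\rho$. These are 't~Hooft's coefficients for a single instanton \cite{tHooft}.

For completeness I restore the known extensive term \cite{Leutwyler}, at $N_f=0$. Let $B_{kk'}=|B_k-B_{k'}|$, and let $\Omega$ be the four-volume. Each root has scalar eigenvalues $2pB_{kk'}$, for $p=1,2,\dots$, with degeneracy $p\,\Omega B_{kk'}^2/4\pi^2$. The number of real zero modes is $n_0=\Omega\sum_{k<k'}B_{kk'}^2/\pi^2$, as on a torus \cite{vanBaal}. Zeta-function regularization turns \eqref{measure} into $dZ=e^{-S_{\rm eff}}d\mathrm{vol}_{\mathcal M}$, with
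\begin{equation}\label{Seff}
S_{\rm eff}=\Omega\sum_{k<k'}B_{kk'}^2\Big[\frac2{Ng^2}+\frac1{2\pi^2}\ln\frac{2\pi g^2}{\mu^2}-\frac1{24\pi^2}\ln\frac{2B_{kk'}}{\mu^2}-\frac{\zeta'(-1)}{2\pi^2}\Big]+\Gamma(q)-\Gamma(0).
\end{equation}
Independence of $\mu$ at this order requires
\begin{equation}
\frac{dg}{d\ln\mu}=-\Big(4-\frac13\Big)\frac{Ng^3}{16\pi^2}=-\frac{11N}3\frac{g^3}{16\pi^2}.
\end{equation}
The $4$ comes from the zero-mode measure. The ghost of \cite{Grable} has the same dependence on $\mu$ as this measure, which is why it gives the correct $\beta$-function. It does not give the dependence on $q$.

\paragraph{The shape of the potential.}
For pure $SU(2)$ the weight relative to the constant field is
\begin{equation}\label{su2}
e^{-[\Gamma(q)-\Gamma(0)]}=\frac1{(1+q)(1-q)^{1/3}}.
\end{equation}
The potential rises to a single maximum at $q=\frac12$, of height
\begin{equation}
\Gamma(\tfrac12)-\Gamma(0)=\frac13\ln\frac{27}{16}\approx0.174,
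\end{equation}
and then falls to $-\infty$. By \eqref{metric}, the pointlike instanton is at finite distance from the constant field, and the top of the barrier is exactly halfway. The height depends on neither $g$ nor $B$, and the weight \eqref{su2} never drops below $0.83$. So Leutwyler's positive mass does not confine this mode to small amplitude, and no choice of $g$ or $B$ makes the Gaussian approximation to it accurate.

For every $N$ and $\bB$, Eq.~\eqref{main} tends to $-\infty$ as $q\to1$. The constant field is therefore never the global minimum of $\Gamma$ in the pure theory. Equation \eqref{main} also settles the case $N=6$, $\bB\propto\mathrm{diag}(1,0,0,0,0,-1)$, where the mass \eqref{mass} vanishes. There $\Gamma(q)-\Gamma(0)=\ln(1-q^2)$, so the field is unstable at fourth order in the amplitude.

Quarks can remove the barrier's far side. For $SU(2)$ with $N_f$ flavors,
\begin{equation}
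\Gamma(q)-\Gamma(0)=\ln(1+q)+\frac{2-N_f}6\ln(1-q),
\end{equation}
which increases on all of $0\le q<1$ exactly when $N_f\ge2$.

\section{Conclusion}

The zero modes of the constant self-dual background are physical collective coordinates. I have computed their one-loop masses for any gauge group, and found that positivity for every color direction holds in pure $SU(N)$ theory only for $N\le5$. Along the family that joins the constant field to a pointlike instanton, I have computed the one-loop potential to all orders in the amplitude. For pure $SU(2)$ the constant field is a shallow local minimum of this potential, behind a barrier of height $\frac13\ln\frac{27}{16}$.

These results give the integrand of \eqref{measure}, exactly along each such family and to second order in all zero-mode directions. I have not performed the integral over all zero modes, and so I make no claim about the vacuum pressure. The shallowness of the barrier indicates that such a calculation must include chromons of finite amplitude.

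\begin{thebibliography}{99}
\bibitem{tHooft} G.~'t~Hooft, Phys. Rev. D \textbf{14} (1976) 3432.
\bibitem{Savvidy77} G.~K.~Savvidy, Phys. Lett. B \textbf{71} (1977) 133.
\bibitem{NO} N.~K.~Nielsen and P.~Olesen, Nucl. Phys. B \textbf{144} (1978) 376.
\bibitem{Leutwyler} H.~Leutwyler, Phys. Lett. B \textbf{96} (1980) 154; Nucl. Phys. B \textbf{179} (1981) 129.
\bibitem{Minkowski} P.~Minkowski, Nucl. Phys. B \textbf{177} (1981) 203.
\bibitem{NV} S.~N.~Nedelko and V.~E.~Voronin, \emph{Energy-driven disorder in the mean field QCD}, arXiv:2012.07081.
\bibitem{Finjord} J.~Finjord, Nucl. Phys. B \textbf{194} (1982) 77; Nucl. Phys. B \textbf{222} (1983) 507.
\bibitem{Savvidy22} G.~Savvidy, \emph{Stability of Yang Mills Vacuum State}, arXiv:2203.14656; \emph{Yang-Mills Effective Lagrangian. Contribution of Leutwyler Zero Mode Chromons}, arXiv:2304.01164.
\bibitem{Grable} S.~Grable, \emph{Ghost Hunting in the Yang-Mills Vacuum}, arXiv:2607.07954.
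\bibitem{CGOT} E.~Corrigan, P.~Goddard, H.~Osborn and S.~Templeton, Nucl. Phys. B \textbf{159} (1979) 469.
\bibitem{BLJ} B.~Berg and M.~L\"uscher, Nucl. Phys. B \textbf{160} (1979) 281; I.~Jack, Nucl. Phys. B \textbf{174} (1980) 526.
\bibitem{DHLM} G.~V.~Dunne, J.~Hur, C.~Lee and H.~Min, arXiv:hep-th/0410190; arXiv:hep-th/0502087.
\bibitem{BC} L.~S.~Brown and D.~B.~Creamer, Phys. Rev. D \textbf{18} (1978) 3695.
\bibitem{Nahm} W.~Nahm, in \emph{Monopoles in Quantum Field Theory} (World Scientific, 1982); N.~J.~Hitchin, Commun. Math. Phys. \textbf{89} (1983) 145.
\bibitem{Kronheimer} P.~B.~Kronheimer, J. Diff. Geom. \textbf{32} (1990) 473.
\bibitem{DD} A.~D'Adda and P.~Di~Vecchia, Phys. Lett. B \textbf{73} (1978) 162.
\bibitem{BV} A.~O.~Barvinsky and G.~A.~Vilkovisky, Phys. Rep. \textbf{119} (1985) 1.
\bibitem{vanBaal} P.~van~Baal, Commun. Math. Phys. \textbf{94} (1984) 397.
\end{thebibliography}
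\end{document}
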